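\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The singular set of shear thinning flows]{The singular set of steady shear thinning flows and global regularity beyond the natural class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the steady $p$-Stokes system with no-slip conditions in a bounded three-dimensional domain, for the power law and the Carreau law, every $1<p<2$, and forces of any size. We prove that the velocity gradient and the pressure are H\"older continuous up to the boundary outside a closed set of Minkowski dimension strictly less than $2-p$. Moreover, $(\delta+|Du|)^{p-m}|\nabla^2u|^m$ is integrable over the whole domain for all $2\le m<p+1$, and $u\in W^{2,r}$ for some $r>3p/2$.
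\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded domain of class $C^{2,1}$. Slow steady flows of a shear thinning fluid in $\Omega$ are described by
\begin{equation}\label{eq}
-\dv S(Du)+\nabla\pi=f,\quad \dv u=0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
where $Du=\frac12(\nabla u+\nabla u^\top)$. We treat the two usual constitutive laws
\begin{equation}\label{law}
S(P)=(\delta+|P|)^{p-2}P\qquad\text{and}\qquad S(P)=(\delta^2+|P|^2)^{\frac{p-2}2}P,
\end{equation}
with $1<p<2$ and $\delta>0$, and we set $F(P)=(\delta+|P|)^{\frac{p-2}2}P$.

Berselli and R\r u\v zi\v cka \cite{BR} proved, for all stress tensors with $(p,\delta)$-structure and $f\in L^{p'}(\Omega)$, that
\begin{equation}\label{BR}
u\in W^{2,\frac{4p-2}{p+1}}(\Omega),\qquad \pi\in W^{1,\frac{4p-2}{p+1}}(\Omega),\qquad F(Du)\in W^{1,\frac{8p-4}{3p}}(\Omega).
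\end{equation}
Earlier global results, such as \cite{BdV}, required $p>3/2$. In the interior one has the natural regularity $F(Du)\in W^{1,2}$, which gives $u\in W^{2,3p/(p+1)}$, see \cite{NW,DK}. For the system without pressure this holds up to the boundary \cite{BR2,BD}.

H\"older continuity of $\nabla u$ has been obtained in the plane \cite{KMS} and for small forces \cite{CG}. For $p$ near $2$ it is known for two related systems: the one with the full gradient in the whole space \cite{CM}, and the one without pressure in the interior \cite{ISSV}. For interior partial regularity see \cite{FS,CFI}. In three dimensions, natural regularity bounds the dimension of the singular set by $1$.

We go beyond the natural class, up to the boundary and for all $1<p<2$. The singular set in $\overline\Omega$ has dimension less than $2-p$, and the exponent $\frac{4p-2}{p+1}$ for $\nabla^2u$ is replaced by one larger than $\frac{3p}2$. The precise statement is Theorem~\ref{main}. It uses the form \eqref{law} of the stress and, when $p\ge3/2$, more integrability of $f$ than \eqref{BR}. We do not prove that the singular set is empty for all $p$. Our bound gives this only for $p$ near $2$.

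The main step is to compare $Du(x+h)$ with its first order Taylor polynomial at $x$, using the convexity of the stress potential. This gives an estimate of order $p+1$ in $h$, whereas difference quotients give order $2$. A packing argument then yields a further gain.

\medskip\noindent\textbf{Plan of the paper.} Section~\ref{s2} contains the notation, the main result and some tools. Section~\ref{s3} treats the homogeneous system in cubes and half cubes. In Section~\ref{s4} these estimates are transferred to \eqref{eq}.

\section{Preliminaries and main result}\label{s2}

\subsection{Notation}
We fix $p_1\in(1,2)$ and let $p\in[p_1,2)$. Unless we say otherwise, the constants hidden in $\lesssim$ and $\sim$ depend only on $p_1$. Greek indices take the values $1,2$ and are summed when repeated. We write $x=(x',x_3)$ and $\nabla'=(\partial_1,\partial_2)$. The letters $P,Q$ denote symmetric matrices, and $\langle\cdot\rangle$ is the mean value.

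\subsection{Properties of the stress tensor}
We have $S=\nabla W$ with a convex $W\in C^2$, $W(0)=0$. Put
\[
\mathcal B(Q,P)=W(Q)-W(P)-S(P)\cdot(Q-P),\qquad \varphi_a(t)=\int_0^t(\delta+a+s)^{p-2}s\,ds .
\]
The conjugate function satisfies $\varphi_a^*(t)\sim(\delta+a)^{2-p}t^2+t^{p'}$. For $0\le\lambda\le1$,
\[
\lambda^2\varphi_a(t)\le\varphi_a(\lambda t)\le\lambda^p\varphi_a(t),\qquad
\lambda^{p'}\varphi_a^*(t)\le\varphi^*_a(\lambda t)\le\lambda^2\varphi^*_a(t).
\]
We use the following standard relations, see \cite{DE} and \cite[Section 2]{BR}:
\begin{equation}\label{equiv}
\begin{aligned}
|F(P)-F(Q)|^2&\sim(S(P)-S(Q))\cdot(P-Q)\sim\mathcal B(Q,P)\\
&\sim\varphi_{|P|}(|P-Q|)\sim\varphi^*_{|P|}(|S(P)-S(Q)|).
\end{aligned}
\end{equation}
For every $\eta>0$ one has the change of shift
\begin{equation}\label{shift}
\varphi_{|P|}(t)\le c_\eta\varphi_{|Q|}(t)+\eta|F(P)-F(Q)|^2,
\end{equation}
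and the same holds for the conjugates. From \eqref{equiv} and, for matrix fields, H\"older's inequality we get
\begin{equation}\label{holder}
\begin{gathered}
|S(P)-S(Q)|^{p'}\lesssim|F(P)-F(Q)|^2\lesssim|P-Q|^p,\\
\|P-Q\|_p\lesssim\|F(P)-F(Q)\|_2\,\big\|\delta+|P|+|Q|\big\|_p^{(2-p)/2}.
\end{gathered}
\end{equation}

The \emph{excess} and the \emph{amplitude} of a field $e$ on a set $V$ are
\[
\Phi(V)=\min_P\fint_V|F(e)-F(P)|^2,\qquad A(V)=\delta^p+\fint_V|F(e)|^2\sim\fint_V(\delta+|e|)^p .
\]
If $V\subset V'$ and $|V'|\lesssim|V|$, then
\begin{equation}\label{mono}
\Phi(V)\lesssim\Phi(V'),\qquad A(V)\lesssim A(V')\lesssim A(V)+\Phi(V').
\end{equation}
The system is invariant under $(u,\delta,\pi,f)\mapsto(\lambda u,\lambda\delta,\lambda^{p-1}\pi,\lambda^{p-1}f)$. Hence the amplitude on a given set can be normalized to $1$.

\subsection{Description of the boundary}\label{geom}
Let $H$ be either $\R^3$ or $\R^3_+=\{x_3>0\}$. For $y\in\overline H$ put $U_r(y)=H\cap(y+(-r,r)^3)$ and $U_r=U_r(0)$. A \emph{flat solution} on $U_r(y)$ is a solenoidal weak solution $v\in W^{1,p}(U_r(y))$ of the system with $f=0$ that vanishes on the part of the boundary contained in $\partial H$.

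For $x\in\overline\Omega$ put $\Omega_r(x)=\Omega\cap B_r(x)$, and let $c_0=10^{-3}$. If $r$ is small, depending on $\Omega$, there are $H$, $\varrho\sim r$, and a volume preserving map $\Theta$ on $B_r(x)$ such that $\Theta$ and $\Theta^{-1}$ are $2$-Lipschitz and
\[
U_\varrho\subset\Theta(\Omega_r(x))\subset H,\qquad \Theta(\Omega_{c_0r}(x))\subset U_{\varrho/4}.
\]
Indeed, if $\operatorname{dist}(x,\partial\Omega)\ge r/100$, take a translation, $H=\R^3$ and $\varrho=r/200$. Otherwise use coordinates centred at a nearest boundary point, in which $\Omega$ is locally $\{z_3>a(z')\}$ with $a(0)=0$, $\nabla a(0)=0$. Then take $\Theta(z)=(z',z_3-a(z'))$, $H=\R^3_+$ and $\varrho=r/10$.

\subsection{Main result}
Let $f\in L^q(\Omega)$ with $q>3$. A point $x\in\overline\Omega$ is \emph{regular} if $(u,\pi)\in W^{2,q}\times W^{1,q}$ on some $\Omega_r(x)$. Near such a point $\nabla u$ and $\pi$ are H\"older continuous with exponent $1-3/q$. The remaining points form the closed \emph{singular set} $\Sigma\subset\overline\Omega$.

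\begin{theorem}\label{main}
For every $p_1\in(1,2)$ there is $\eps>0$ with the following property. Let $p\in[p_1,2)$ and $\delta>0$, let $S$ be one of the tensors \eqref{law}, and let $\Omega\subset\R^3$ be a bounded $C^{2,1}$ domain. Let $f\in L^q(\Omega)$ with $3<q<\infty$ and $q\ge p'$. Put $d=\max\{2-p-\eps,0\}$. Then the weak solution $(u,\pi)$ of \eqref{eq} has the following properties.
\begin{enumerate}
\item[(i)] The upper Minkowski dimension of $\Sigma$ is at most $d$. If $2-p<\eps$, then $\Sigma$ is empty.
\item[(ii)] For every $2\le m<p+1$,
\[
\int_\Omega(\delta+|Du|)^{p-m}|\nabla^2u|^m\,dx\le c(p,q,m,\delta,\Omega,\|f\|_q).
\]
If also $m<p'$, the constant is independent of $\delta\in(0,1]$.
\item[(iii)] $u\in W^{2,r}(\Omega)$ for $r<\frac{3p}{p+d}$, and $\pi\in W^{1,r}(\Omega)$ for $r<\min\{3-d,\frac{3p'}{p'+d}\}$.
\end{enumerate}
In particular, $F(Du)\in W^{1,2}(\Omega)$, $u\in W^{2,3p/2}(\Omega)$, $\nabla u\in L^{3p/(2-p)}(\Omega)$, and $\pi\in W^{1,r}(\Omega)$ for some $r>2$.
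\end{theorem}

For $p<3/2$ one may take $q=p'$, which is the assumption of \cite{BR}.

\begin{remark}
The field $v=(\frac12(x_1^2+x_2^2),-x_1x_2,0)$ has $Dv=x_1\operatorname{diag}(1,-1,0)$. With the pressure $S_{11}(Dv)$ it solves the homogeneous system for every $\delta$. Since $\int_{-1}^1(\delta+|x_1|)^{-1}dx_1\to\infty$ as $\delta\to0$, the local form \eqref{weighted} of (ii), which is uniform in $\delta$, is false for $m=p+1$. So the gain $\eps$ cannot be obtained by increasing $m$ in that estimate. For the system without pressure, an example of Behn, Cianchi, Diening and Peng with the same loss of $W^{1,2}$ regularity of the stress ($\delta=0$, $p\le3/2$) is reported in \cite{ISSV}.
\end{remark}

\subsection{Auxiliary results}
Let $\psi$ be $\varphi_a$ or $\varphi_a^*$, or one of the powers $t^p$, $t^{p'}$. On a Lipschitz domain of unit size one has the inequalities of Korn, Poincar\'e and Ne\v cas \cite{DRS,BBDR}:
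\begin{gather*}
\int\psi(|\nabla w-\langle\nabla w\rangle|)\le c\int\psi(|Dw-\langle Dw\rangle|),\qquad
\int\psi(|w-\langle w\rangle|)\le c\int\psi(|\nabla w|),\\
\int\psi(|\pi-\langle\pi\rangle|)\le c\int\psi(|G|)\quad\text{if }\nabla\pi=\dv G .
\end{gather*}
Here $c$ depends only on $p_1$ and the Lipschitz character. If $w$ has zero trace, the means can be omitted.

\begin{lemma}\label{affine}
Let $w\in W^{1,p}(U_1)$ be solenoidal and vanish on $\partial H$. There is an affine solenoidal field $L$ vanishing on $\partial H$ such that, for $\psi=\varphi_a$ and every $P$,
\[
\psi(|DL-P|)+\int_{U_1}\psi(|w-L|)+\psi(|\nabla(w-L)|)\lesssim\int_{U_1}\psi(|Dw-P|).
\]
\end{lemma}
\begin{proof}
Let $L_0$ be affine with $\langle L_0\rangle=\langle w\rangle$ and $\nabla L_0=\langle\nabla w\rangle$. It is solenoidal and satisfies the estimate, which settles the case $H=\R^3$. If $H=\R^3_+$, the trace inequality gives $|L_0(0)|+|\nabla'L_0|\lesssim\|w-L_0\|_{1,1}$. Take $L=x_3(\partial_3L_0^1,\partial_3L_0^2,0)$ and use Jensen's inequality.
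\end{proof}

\begin{lemma}\label{jensen}
If $0\le\sigma\le(p_1-1)/2$ and $g\ge0$, then $\psi(\int_0^1g\,dt)\lesssim\int_0^1t^\sigma\psi(g)\,dt$.
\end{lemma}
\begin{proof}
Let $2M=\int_0^1g$. Then $M\le\int_{\{g\ge M\}}g$, so H\"older's inequality gives $M^{p_1}\lesssim\int_{\{g\ge M\}}t^\sigma g^{p_1}$. On $\{g\ge M\}$ we have $(g/M)^{p_1}\psi(M)\le\psi(g)$.
\end{proof}

Finally, consider the linear system
\begin{equation}\label{linear}
-\mathbb A_{ijkl}\,\partial_j(Dw)_{kl}+\partial_i\pi=f_i,\qquad\dv w=0,
\end{equation}
where $\mathbb A$ is bounded and uniformly positive definite on symmetric matrices. It is elliptic in the sense of Agmon, Douglis and Nirenberg, and the Dirichlet condition is complementing. We use two consequences, see \cite{ADN}, \cite[Chapter 6]{Mo} and \cite{GM}.
\begin{enumerate}
\item[(L1)] Let $\mathbb A$ be constant and $f=0$. A weak solution $w\in W^{1,2}(U_1)$ vanishing on $\partial H$ satisfies $\|\nabla^2w\|_{\infty,U_{1/2}}\le c\|Dw\|_{2,U_1}$.
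\item[(L2)] Let $\mathbb A$ be uniformly continuous and let $G$ be a $C^{2,1}$ domain. Suppose $(w,\pi)\in W^{2,t}\times W^{1,t}$, $t>1$, solves \eqref{linear} in $G\cap B_1$ with $f\in L^q$ and $w=0$ on $\partial G\cap B_1$. Then $(w,\pi)\in W^{2,q}\times W^{1,q}$ on $G\cap B_{1/2}$, with norm at most $c(\|f\|_q+\|w\|_{1,p}+\|\pi\|_p)$.
\end{enumerate}
The constants depend on the ellipticity bounds. In (L2) they also depend on $p$, $q$, the modulus of continuity of $\mathbb A$ and the $C^{2,1}$ character of $G$.

\section{Estimates for flat solutions}\label{s3}

In this section $v$ is a flat solution on $U_1$ with pressure $\pi$ of mean zero, and $e=Dv$. We write $\Phi(y,r)=\Phi(U_r(y))$ and $A(y,r)=A(U_r(y))$. A direction $i$ is \emph{admissible} if $i\le2$ or $H=\R^3$. Given $i$, let $g_h$ be the translate of $g$ by $h$ in that direction, and let $\Delta_hg=g_h-g$.

Each $U_{tr}(y)$ with $t<1$ is covered by a bounded number of small cubes that lie well inside $H$ or are centred on $\partial H$. Therefore estimates stated for the pair $U_{1/2}\subset U_1$ hold, after scaling, for every pair $U_{tr}(y)\subset U_r(y)$. For the same reason it suffices to prove them with $1/2$ replaced by a smaller number.

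\subsection{Regularity in tangential directions and in the interior}
The first lemma is the usual difference quotient estimate with the excess on the right-hand side, cf.\ \cite{BR,DK}.

\begin{lemma}\label{cacc}
For admissible $i$ we have $\int_{U_{1/2}}|\partial_iF(e)|^2\lesssim\Phi(U_1)$ and $\int_{U_{1/2}}|\nabla\partial_iv|^p\lesssim A(U_1)$.
\end{lemma}
\begin{proof}
Let $P$ realize $\Phi=\Phi(U_1)$, let $\psi=\varphi_{|P|}$, and let $w=v-L$ with $L$ from Lemma~\ref{affine}. The tensor $T=S(e)-S(P)-\pi I$ satisfies $\int\psi^*(|T|)\lesssim\Phi$. Let $d^\pm=h^{-1}\Delta_{\pm h}$, and let $\xi\in C_0^\infty((-1,1)^3)$ with $0\le\xi\le1$ equal $1$ on $U_{1/2}$. Testing with $d^-(\xi^2d^+w)$ gives
\[
\int\xi^2|d^+F(e)|^2\lesssim\Big|\int T\cdot d^-(\xi d^+w\otimes\nabla\xi)\Big|\le c_\eta\Phi+\eta\int\psi(|\nabla(\xi d^+w)|).
\]
By \eqref{shift} and \eqref{equiv},
\[
\psi(\xi|d^+e|)\lesssim\max\{1,\xi^2h^{-2}\}|\Delta_hF(e)|^2+|F(e)-F(P)|^2 .
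\]
So Korn's inequality yields $\int\psi(|\nabla(\xi d^+w)|)\lesssim\int\xi^2|d^+F(e)|^2+\Phi$. We absorb and let $h\to0$. For the second claim use $t^p\lesssim\psi(t)+(\delta+|P|)^p$.
\end{proof}

\subsection{Regularity in the normal direction}
Let $H=\R^3_+$ and $0\le\sigma\le(p_1-1)/2$. For $y\in\partial H$ put
\[
\Phi_\sigma(y,r)=\min_P\fint_{U_r(y)}(x_3/r)^\sigma|F(e)-F(P)|^2 .
\]

\begin{lemma}\label{step}
For $0<\theta<1$ we have $\Phi_\sigma(0,\theta)\lesssim\theta^2\Phi_\sigma(0,1)+c_\theta\int_{U_1}x_3^\sigma|\nabla'F(e)|^2$.
\end{lemma}
\begin{proof}
Write $Q=Q^\parallel+Q^\perp$, where $Q^\perp$ consists of the entries $(\alpha,3)$ and $(3,\alpha)$. Fix $\chi\in C_0^\infty((-1,1)^2)$ with integral $1$. With integrals taken in $x'$ at height $x_3=t$, put
\[
M(t)=\int\chi\,e^\parallel,\qquad B(t)=\int\chi\,S(e)^\perp,\qquad C_\alpha(t)=\int\partial_\alpha\chi\,(S_{33}-\pi).
\]
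The boundary condition gives $M(0)=0$, and incompressibility gives $M_{33}=-M_{\alpha\alpha}$. From $\partial_3v_\alpha=2e_{\alpha3}-\partial_\alpha v_3$ and from the system we obtain
\begin{align*}
M_{\alpha\beta}'(t)&=-\int(\partial_\beta\chi\,e_{\alpha3}+\partial_\alpha\chi\,e_{\beta3})-\int_0^t\!\!\int\partial_\alpha\partial_\beta\chi\,e_{33},\\
B_{\alpha3}'(t)&=C_\alpha(t)+\int(\partial_\beta\chi\,S_{\alpha\beta}-\partial_\alpha\chi\,S_{33}),\qquad C_\alpha'(t)=\int\partial_\alpha\partial_\beta\chi\,S_{3\beta}.
\end{align*}
These integrals do not change if functions of $x_3$ are subtracted from $e$ and $S(e)$. Hence there are matrices $B_0=B_0^\perp$ and $B_1$ such that, for all $t$ and all integrable $X(x_3)$, $Y(x_3)$,
\begin{equation}\label{ode}
|M(t)|\lesssim\int_{U_1}|e-X|,\qquad|B(t)-B_0-tB_1|\lesssim\int_{U_1}|S(e)-Y| .
\end{equation}

Let $E=S^{-1}(B_0)$, so that $E^\parallel=0$. Splitting $(S(Q)-S(E))\cdot(Q-E)$ into its two parts and using Young's inequality, we get for $a\in\{|Q|,|E|\}$
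\begin{equation}\label{mixed}
|F(Q)-F(E)|^2\lesssim\varphi_a(|Q^\parallel|)+\varphi_a^*(|S(Q)^\perp-B_0|).
\end{equation}
Let $P$ realize $\Lambda=\Phi_\sigma(0,1)$. By \eqref{ode} with $X=P$ and $Y=S(P)$,
\[
|P^\parallel|\lesssim\int_{U_1}|e-P|,\qquad|S(P)^\perp-B_0|+|B_1|\lesssim\int_{U_1}|S(e)-S(P)|.
\]
Put $\psi=\varphi_{|E|}$. Lemma~\ref{jensen}, \eqref{mixed} with $a=|P|$, and \eqref{shift} give
\[
|F(P)-F(E)|^2+\psi^*(|B_1|)\lesssim\Lambda .
\]

Next let $F(\bar e(t))$ be the mean of $F(e(\cdot,t))$ over $(-1,1)^2$. Put $g(t)=\int|e-\bar e|\,dx'$ and $k(t)=\int|S(e)-S(\bar e)|\,dx'$. We change the shift from $|E|$ to $|e|$ and use Poincar\'e's inequality in $x'$. This gives
\[
\int_0^1t^\sigma\big(\psi(g)+\psi^*(k)\big)\,dt\lesssim R:=\eta\Lambda+c_\eta\int_{U_1}x_3^\sigma|\nabla'F(e)|^2 .
\]
Now \eqref{ode} with $X=\bar e$ and $Y=S(\bar e)$, together with \eqref{mixed} and Lemma~\ref{jensen}, yields
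\[
|F(\bar e(t))-F(E)|^2\lesssim\psi(g(t))+\psi^*(k(t))+R+t^2\Lambda .
\]
Using $E$ as a competitor we obtain $\Phi_\sigma(0,\theta)\lesssim\theta^{-3-\sigma}R+\theta^2\Lambda$. Choose $\eta=\theta^{5+\sigma}$.
\end{proof}

\begin{proposition}\label{natural}
We have $\int_{U_{1/2}}|\nabla F(e)|^2\lesssim\Phi(U_1)$ and $\int_{U_{1/2}}|\nabla e|^p\lesssim A(U_1)$.
\end{proposition}
\begin{proof}
The second estimate follows from the first by \eqref{holder}. By Lemma~\ref{cacc} we may assume $H=\R^3_+$. Let $\sigma=(p_1-1)/2$, $r_j=\theta^j/4$, and
\[
Y_j=r_j^{-1}\int_{(-1/4,1/4)^2}\Phi_\sigma((y',0),r_j)\,dy' .
\]
For a small $\theta=\theta(p_1)$, Lemma~\ref{step} gives
\[
Y_{j+1}\le\tfrac12Y_j+c\int_{U_{1/2}\cap\{x_3<r_j\}}(x_3/r_j)^\sigma|\nabla'F(e)|^2 .
\]
Since $\sigma>0$, summation and Lemma~\ref{cacc} give $\sum_jY_j\lesssim\Phi(U_1)$.

Let $x\in U_{1/4}$ with $r_{j+1}\le2x_3\le r_j$. The interior case of Lemma~\ref{cacc} bounds the mean of $|\nabla F(e)|^2$ over $U_{r_{j+1}/8}(x)$ by $c\,r_j^{-2}\Phi_\sigma((x',0),r_j)$. Integrating in $x$, we see that the integral of $|\nabla F(e)|^2$ over this layer is at most $cY_j$. The layers cover $U_{1/8}$.
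\end{proof}

\subsection{An estimate of order $p+1$}
Define
\[
g(P,Q)=\nabla^2W(P)[Q,Q]-W(P+Q)-W(P-Q)+2W(P).
\]
This function changes sign, but suitable averages of it do not.

\begin{lemma}\label{sign}
Let $2<m\le p+1$ and $R_\tau(P,Q)=\int_\tau^\infty g(P,hQ)h^{-1-m}dh$. Then $R_\tau\ge0$ for all $\tau>0$. If $m<p+1$, then
\[
\liminf_{\tau\to0}R_\tau(P,Q)\ge c(p,m)(\delta+|P|)^{p-m}|Q|^m\quad\text{with }c(p,m)>0 .
\]
\end{lemma}
\begin{proof}
\emph{Step 1: the scalar case.} Let $\gamma(h)=p(p-1)h^2-(1+h)^p-|1-h|^p+2$ for $h\ge0$. Then $\gamma(h)=O(h^4)$ at $0$, $|\gamma(h)|\le ch^2$, and
\[
\gamma''(h)=p(p-1)\big(2-(1+h)^{p-2}-|1-h|^{p-2}\big).
\]
This is negative on $(0,1)$, and on $(1,\infty)$ it increases from $-\infty$ to a positive limit. So $\gamma$ changes sign exactly once, from negative to positive. The substitution $h=1/t$ gives
\[
\int_0^\infty\frac{\gamma(h)}{h^{p+2}}\,dh=\Big[pt^{p-1}-\frac{(t+1)^{p+1}+|t-1|^p(t-1)-2t^{p+1}}{p+1}\Big]_0^\infty=0 .
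\]
Since $h^{p+1-m}$ is nondecreasing, $\kappa(\tau):=\int_\tau^\infty\gamma(h)h^{-1-m}dh\ge0$ for all $\tau\ge0$. Moreover $\kappa(0)>0$ if $m<p+1$.

\emph{Step 2: superposition.} There is a positive measure $\nu$ on $(0,\infty)$, with $\nu((0,\delta])=c(p)>0$, such that
\[
S(P)=\int(s^2+|P|^2)^{\frac{p-2}2}P\,d\nu(s).
\]
For the second law in \eqref{law}, $\nu$ is the Dirac mass at $\delta$. For the first take $d\nu=c\,\delta s^{2-p}(\delta^2+s^2)^{(p-4)/2}ds$. To check this let $t>0$ and $y=s-\delta t/s$. Then
\[
\int(s^2+t^2)^{\frac{p-2}2}d\nu=c\int_0^\infty\big(y^2+(\delta+t)^2\big)^{\frac{p-2}2}\,d\arctan\frac s\delta .
\]
The substitution $s\mapsto\delta t/s$ shows that $\arctan\frac s\delta$ may be replaced by $\arctan\frac st$. The sum of these two functions is $\frac\pi2+\arctan\frac y{\delta+t}$. So the integral is a constant multiple of $(\delta+t)^{p-2}$.

Let $(\omega_0,\omega)$ range over the unit sphere of $\R\times\R^{3\times3}_{\rm sym}$, and put $a=\omega_0s+\omega\cdot P$, $b=\omega\cdot Q$. By rotation invariance, $(s^2+|P|^2)^{p/2}$ is a constant multiple of the spherical mean of $|a|^p$. Therefore
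\[
R_\tau(P,Q)=c(p)\iint|a|^{p-m}|b|^m\,\kappa(\tau|b|/|a|)\,d\omega\,d\nu(s)\ge0 .
\]
The interchanges of derivatives and integrals are allowed because $|a|^{p-2}$ is integrable with respect to $d\omega\,d\nu$, uniformly in $P$. For the lower bound use Fatou's lemma and restrict to $s\le\delta$, where $|a|\le\delta+|P|$.
\end{proof}

For admissible $i$ put
\[
\mathcal E_i(x,h)=|F(e_h(x))-F(e(x)+h\partial_ie(x))|^2,\qquad G_i=(\delta+|e|)^{p-m}|\partial_ie|^m .
\]

\begin{proposition}\label{high}
There is an absolute constant $h_1\in(0,\frac12)$ such that, for admissible $i$,
\begin{align}
\int_{|h|<h_1}\int_{U_{1/2}}\mathcal E_i(x,h)\,dx\,\frac{dh}{|h|^{p+2}}&\lesssim A(U_1),\label{endpoint}\\
\int_{U_{1/2}}G_i\,dx&\le c(p,m)A(U_1)\qquad(2<m<p+1).\label{weighted}
\end{align}
\end{proposition}
\begin{proof}
Normalize $A(U_1)=1$ and denote $\partial_i$ by a prime. Norms are taken over cubes $U_t$ with fixed $t\in[\frac12,1)$, which shrink finitely many times. We assume $0<h\le h_1$, with $h_1$ small compared with the gaps between these cubes.

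Let $T=S(e)-\pi I$. Lemma~\ref{cacc}, \eqref{holder} and the Ne\v cas inequality give
\begin{equation}\label{basic}
\|\nabla v'\|_p+\|T\|_{p'}\lesssim1,\qquad\|\Delta_hT\|_{p'}\lesssim h^{2/p'}.
\end{equation}
Here the mean of $\Delta_h\pi$ is controlled because $|\int\chi\Delta_h\pi|\lesssim h$ for a fixed test function $\chi$. For a cut-off function $0\le\xi\in C_0^\infty((-1,1)^3)$ put
\[
J(t,s)=\int T_t\cdot(v''_s\otimes\nabla\xi).
\]

\emph{Step 1: two test functions.} Testing with $\xi(v_h+v_{-h}-2v)$ gives
\[
\sum_\pm\int\xi\,\mathcal B(e_{\pm h},e)=\int W(e)(\xi_h+\xi_{-h}-2\xi)+\int T\cdot\big((v_h+v_{-h}-2v)\otimes\nabla\xi\big).
\]
We divide by $h^2$ and apply Fatou's lemma to get
\begin{equation}\label{first}
\int\xi\,\nabla^2W(e)[e',e']\le\int W(e)\xi''+J(0,0).
\end{equation}
The fields $w^\pm=v_{\pm h}-v\mp hv'=\int_0^h(h-s)v''_{\pm s}\,ds$ belong to $W^{1,p}$ by \eqref{basic}. They are solenoidal and vanish on $\partial H$. By definition,
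\[
\mathcal B(e\pm he',e_{\pm h})=W(e\pm he')-W(e_{\pm h})+S(e_{\pm h})\cdot Dw^\pm .
\]
Put $X(h)=\sum_\pm\int\xi\,\mathcal B(e\pm he',e_{\pm h})$. Testing the translated systems with $\xi w^\pm$ gives
\begin{align*}
X(h)={}&\int\xi\big(W(e+he')+W(e-he')-2W(e)\big)-\int W(e)(\xi_h+\xi_{-h}-2\xi)\\
&-\int_0^h(h-s)\big(J(h,s)+J(-h,-s)\big)\,ds .
\end{align*}
Adding $h^2$ times \eqref{first}, we arrive at
\[
X(h)+\int\xi\,g(e,he')\lesssim h^4+h^2\sup_{0\le s\le h}|J(h,s)+J(-h,-s)-2J(0,0)| .
\]

\emph{Step 2: the remainder.} With $t=h-s$, the expression inside the supremum is the absolute value of
\begin{align*}
-\int\Delta_tT\cdot\Delta_t(v''\otimes\nabla\xi)&+\int(T_t-T_{-t})\cdot(v''\otimes\Delta_{-s}\nabla\xi)\\
&+\int T_{-t}\cdot\big(v''\otimes\nabla(\xi_s+\xi_{-s}-2\xi)\big).
\end{align*}
Suppose that $\|\Delta_tv''\|_p\lesssim t^\beta$ for some $\beta\in[0,1]$. Since $p-1\le2/p'\le1$, \eqref{basic} gives
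\[
X(h)+\int\xi\,g(e,he')\lesssim h^{p+1+\beta}.
\]
For $h>h_1$, convexity and Lemma~\ref{cacc} give $\int\xi\,g(e,he')\le h^2\int\xi\,\nabla^2W(e)[e',e']\lesssim h^2$. Hence, for $2<m<p+1+\beta$ and $0<\tau<h_1$,
\begin{equation}\label{master}
\int_\tau^{h_1}\frac{X(h)}{h^{1+m}}\,dh+\int\xi\,R_\tau(e,e')\lesssim\frac1{p+1+\beta-m}+\frac1{m-2}.
\end{equation}
If $m\le p+1$, both terms on the left are nonnegative by Lemma~\ref{sign}.

\emph{Step 3: bootstrap.} By \eqref{basic} we may take $\beta=0$ and $m=(p+3)/2$. By \eqref{holder}, $\|Dw^\pm\|_p^2\lesssim X(h)$ on the set where $\xi=1$. Also $h\Delta_he'=Dw^++(Dw^-)_h$. So \eqref{master} gives $\int_0^{h_1}\|\Delta_he'\|_p^2\,h^{1-m}dh\lesssim1$. Writing $\Delta_he'=\Delta_te'+(\Delta_{h-t}e')_t$ and averaging over $t\in(0,h)$, we obtain
\[
\|\Delta_he'\|_p\lesssim h^{(m-2)/2}=h^{(p-1)/4}.
\]
Korn's inequality, applied to a cut-off of $\Delta_hv'$, gives the same bound for $\|\Delta_hv''\|_p$.

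Thus \eqref{master} holds with $\beta=(p-1)/4$ and a smaller cut-off function equal to $1$ on $U_{1/2}$. Let $\tau\to0$. The choice $m=p+1$ gives \eqref{endpoint} by \eqref{equiv}. For $m<p+1$, Fatou's lemma and Lemma~\ref{sign} give \eqref{weighted}.
\end{proof}

The deviation of $e$ from being affine in $x_1$ and in $x_2$ is measured by
\[
b(y,r)=\sum_{i=1}^2\frac1r\int_{|h|<2r}\fint_{U_r(y)}\mathcal E_i(x,h)\,dx\,dh .
\]

\begin{lemma}\label{flatness}
If $U_{3r}(y)\subset U_1$ and $U_{\theta r}(z)\subset U_r(y)$, then
\[
\Phi(z,\theta r)\lesssim\theta^{p_1-1}A(y,3r)+c_\theta\,b(y,r),
\]
where $c_\theta$ depends only on $\theta$ and $p_1$.
\end{lemma}
\begin{proof}
Rescale so that $r=1$ and $A(y,3)=1$. By Proposition~\ref{natural}, $\|e\|_{W^{1,p}(U_1(y))}\lesssim1$. Let $\Pi_i$ be the $L^2$ projection onto affine functions of $x_i\in(y_i-1,y_i+1)$, and let $\tilde e=\Pi_1\Pi_2e$. The operators $\Pi_i$ are bounded on $L^p$. So on each line $\|e-\Pi_ie\|_p$ is bounded by a multiple of the distance from $e$ to any of its tangent lines. We average over the tangent lines and use \eqref{holder} to get
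\[
\|e-\tilde e\|_{p,U_1(y)}^p\lesssim b(y,1)^{p/2}\le\eta+c_\eta\, b(y,1).
\]
The field $\tilde e$ is a combination of $1,x_1,x_2,x_1x_2$ whose coefficients are bounded in $W^{1,p}$ as functions of $x_3$. Its oscillation on $U_\theta(z)$ is therefore $\lesssim\theta^{1/p'}$. By \eqref{holder},
\[
\Phi(z,\theta)\lesssim\theta^{p-1}+\theta^{-3}\|e-\tilde e\|_p^p .
\]
Choose $\eta=\theta^4$.
\end{proof}

\subsection{Counting degenerate cubes}
A point $y$ is \emph{$K$-degenerate down to $\rho$} if $A(y,s)\le K\Phi(y,s)$ for all $s\in[\rho,\frac12]$.

\begin{proposition}\label{count}
Let $K\ge1$ and $0<\rho\le\frac12$. Let $\mathcal Y\subset\overline{U_{1/2}}$ be a $\frac\rho4$-separated set of points that are $K$-degenerate down to $\rho$.
\begin{enumerate}
\item[(a)] For every $t>2-p$ we have $\sum_{y\in\mathcal Y}A(y,\rho)\le c(p,K,t)\,\rho^{-t}A(U_1)$.
\item[(b)] There are $k>1$ and $\eps>0$, depending only on $p_1$ and $K$, such that
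\[
\sum_{y\in\mathcal Y}A(y,\rho)^k\le c(p_1,p,K)\,\rho^{-(2-p-\eps)}A(U_1)^k .
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Normalize $A(U_1)=1$. We may assume that $\rho$ is small.

(a) In this part the constants may depend on $p,K,t$. By covering we may assume $\mathcal Y\subset\overline{U_{1/64}}$. Choose $m\in(2,p+1)$ with $3-m<t$. The inequalities of H\"older and Young give
\begin{equation}\label{young}
s^2\fint_{U_s(y)}|\partial_iF(e)|^2\le\eta A(y,s)+c_\eta s^m\fint_{U_s(y)}G_i .
\end{equation}

\emph{Case 1: $H=\R^3$.} Poincar\'e's inequality, degeneracy and \eqref{young} give $A(y,\rho)\lesssim\rho^m\fint_{U_\rho(y)}\sum_iG_i$. By \eqref{weighted}, the sum over $\mathcal Y$ is $\lesssim\rho^{m-3}$.

\emph{Case 2: $\mathcal Y\subset\partial H$.} Fix $\gamma\in(m-1,2)$. For a suitable $\theta$, Lemma~\ref{step} with $\sigma=0$, \eqref{young} and degeneracy give
\[
\Phi(y,\theta s)\le\theta^\gamma\Phi(y,s)+cs^m\fint_{U_s(y)}(G_1+G_2)\qquad(\rho\le s\le\tfrac14).
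\]
We iterate along $s_j=\theta^j/4$ and sum over $y$. The set $\mathcal Y$ has $\lesssim\rho^{-2}$ points, and the cubes $U_{s_j}(y)$ overlap $\lesssim(s_j/\rho)^2$ times. By \eqref{weighted},
\[
\sum_yA(y,\rho)\lesssim\rho^{\gamma-2}+\sum_{s_j\ge\rho}(\rho/s_j)^{\gamma-2}s_j^{m-3}\lesssim\rho^{m-3}.
\]

\emph{Case 3: $H=\R^3_+$ and $\mathcal Y$ is arbitrary.} For $\ell=2^j\rho$, $j\ge0$, let $\mathcal Y_\ell$ consist of the points with $\ell/2<\max\{\rho,y_3\}\le\ell$. Among their projections to $\partial H$ choose a maximal $\ell$-separated set $\mathcal Z$. By \eqref{mono}, the points of $\mathcal Z$ are $cK$-degenerate down to $4\ell$.

The points of $\mathcal Y_\ell$ that project to within distance $\ell$ of a given $z\in\mathcal Z$ contribute $\lesssim(\rho/\ell)^{m-3}A(z,4\ell)$. This is trivial if $\ell\sim\rho$, and follows from Case 1 otherwise. By Case 2, $\sum_zA(z,4\ell)\lesssim\ell^{m-3}$. Summing over $\ell$ gives the bound $\rho^{m-3}\log(1/\rho)\lesssim\rho^{-t}$.

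\smallskip
(b) Now the constants depend only on $p_1$ and $K$, except for those denoted by $c_t$. Let $M=6/h_1$ and $\ell_j=\theta^j/(2M)$, where $1/\theta\ge M$ is an integer fixed below. Define $n$ by $\ell_{n+1}<\rho\le\ell_n$. Take nested grids of half-open cubes of sides $\ell_0,\dots,\ell_n$, and keep the cubes that meet $\mathcal Y$. In each such cube $C$, of side $\ell$, choose $y_C\in\mathcal Y\cap C$ and put
\[
A_C=A(y_C,M\ell),\qquad b_C=b(y_C,2\ell),\qquad a_C=\ell^{2-p}A_C .
\]

Let $C'$ be a child of $C$. Then $A_{C'}\le\Lambda A_C$ with $\Lambda=2\theta^{-3}$. By degeneracy and Lemma~\ref{flatness} we can fix $\theta$ so that
\[
A_{C'}\le\tfrac14A_C+c_1b_C .
\]
Call $C$ \emph{active} if $c_1b_C\ge A_C/4$. If $C$ is not active, then $A_{C'}\le A_C/2$.

The sets $U_{2\ell_j}(y_{C'})$ of one level have bounded overlap, and $\sum_{\ell_j>|h|/4}\ell_j^{-p-2}\lesssim|h|^{-p-2}$. So \eqref{endpoint}, rescaled to $U_{M\ell}(y_C)$, gives $\sum_{C'\subset C}\ell(C')^{2-p}b_{C'}\lesssim a_C$. This yields the packing condition
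\[
\sum_{C'\subset C,\ C'\text{ active}}a_{C'}\le c_2\,a_C,\qquad c_2\ge2 .
\]
The \emph{generation} of an active cube is the number of active cubes that strictly contain it. Let $\Gamma_j$ be the sum of $a_C$ over active cubes of generation at least $j$. Each of these lies in exactly one active cube of generation $j$, so $\Gamma_j\le c_2(\Gamma_j-\Gamma_{j+1})$. Since $\Gamma_0\lesssim1$, we get $\Gamma_j\lesssim(1-1/c_2)^j$.

Define $\lambda>0$ by $(2\Lambda)^\lambda=3/2$, and let $j=\lfloor\lambda n\rfloor$. There is $\gamma_1\in(0,1]$ with $(3/4)^n+\Gamma_j\lesssim\rho^{\gamma_1}$. If $y\in\mathcal Y$ lies in at most $j$ active cubes, then
\[
A(y,\rho)\lesssim(2\Lambda)^j2^{-n}\lesssim\rho^{\gamma_1}.
\]
Every other point lies in an active cube $C$ of generation $j$. We apply (a) in $U_{M\ell(C)}(y_C)$. For $t>2-p$, the sum of $A(y,\rho)$ over these other points is at most
\[
c_t\sum_C(\rho/\ell(C))^{-t}A_C\le c_t\,\rho^{-t}\Gamma_j\le c_t\,\rho^{\gamma_1-t}.
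\]
In all cases $A(y,\rho)\lesssim\rho^{-3}$. Using (a) also for the first group of points, we obtain
\[
\sum_{y\in\mathcal Y}A(y,\rho)^k\le c_t\,\rho^{-t}\big(\rho^{\gamma_1(k-1)}+\rho^{\gamma_1-3(k-1)}\big).
\]
Take $k=1+\gamma_1/6$, $\eps=\gamma_1^2/12$ and $t=2-p+\eps$.
\end{proof}

\begin{remark}
The decay of $\Gamma_j$ is the John--Nirenberg argument for Carleson sequences. Kristensen and Mingione \cite{KM} used a Carleson condition to obtain a strict drop in the dimension of a singular set. Counting exceptional scales and estimating the radius of regularity is also the pattern of \cite{CN}.
\end{remark}

\section{Proof of Theorem~\ref{main}}\label{s4}

From now on $\Phi(x,r)$ and $A(x,r)$ are the excess and the amplitude of $Du$ on $\Omega_r(x)$. Those of a flat solution $v$ carry the index $v$. We put
\[
N(x,r)=r\Big(\fint_{\Omega_r(x)}|f|^q\Big)^{1/q},\qquad\mathcal D=r^2A+A^{\frac{2-p}p}N^2+N^{p'} .
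\]
Constants denoted by $c$ may depend on $p,q,\Omega$. Up to Section~\ref{last} they do not depend on $\delta$ or $f$.

\subsection{Comparison with flat solutions}

\begin{lemma}\label{comp}
For every $\eta>0$ there are $r_\eta,c_\eta>0$ with the following property. Let $x\in\overline\Omega$ and $r\le r_\eta$, and let $\Theta,\varrho$ be as in Section~\ref{geom}. Then there is a flat solution $v$ on $U_\varrho$ with
\[
\mathcal I:=\fint_{U_\varrho}|F(Du\circ\Theta^{-1})-F(Dv)|^2\le\eta\Phi(x,r)+c_\eta\mathcal D(x,r).
\]
\end{lemma}
\begin{proof}
The transformation $w\mapsto\tilde w=(\nabla\Theta\,w)\circ\Theta^{-1}$ preserves solenoidality and zero traces. On $U_\varrho$ it satisfies
\begin{equation}\label{piola}
|\nabla\tilde w-(\nabla w)\circ\Theta^{-1}|\le c(r|\nabla\tilde w|+|\tilde w|).
\end{equation}
Let $P$ realize $\Phi=\Phi(x,r)$. Put $\psi=\varphi_{|P|}$, $\hat e=Du\circ\Theta^{-1}$ and $X=\fint\psi(|D\tilde u-\hat e|)$.

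In the interior case $X=0$. In the boundary case apply Lemma~\ref{affine} to $\tilde u$. As $L$ vanishes on $\partial H$, we have $|\nabla L|+|L|/r\lesssim|DL|$ on $U_\varrho$. So \eqref{piola} gives
\[
X\le c\,\psi(r|P|)+cr\fint\psi(|D\tilde u-P|)\le cr^2A+cr(\Phi+X).
\]
For small $r$ this means $X\le c(r^2A+r\Phi)$.

Let $v$ be the flat solution with $v=\tilde u$ on $\partial U_\varrho$, obtained by minimizing $\int W(Dv)$. Define $w$ by $\tilde w=\tilde u-v$. We test \eqref{eq} with $w$ and the system for $v$ with $\tilde w$, after subtracting $S(P)$ from both stresses. By \eqref{piola},
\[
\mathcal I\le c\fint|S(\hat e)-S(Dv)||\hat e-D\tilde u|+|S(\hat e)-S(P)|(r|\nabla\tilde w|+|\tilde w|)+|f\circ\Theta^{-1}||\tilde w| .
\]
By \eqref{equiv} and the inequalities of Korn and Poincar\'e,
\[
\fint\psi^*(|S(\hat e)-S(Dv)|)+\psi(|\nabla\tilde w|)+\psi(|\tilde w|/r)\lesssim\Phi+\mathcal I+X .
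\]
Young's inequality now gives
\[
\mathcal I\le\eta(\Phi+\mathcal I)+c_\eta\Big(X+r^2\Phi+\fint_{\Omega_r(x)}\psi^*(r|f|)\Big).
\]
The last mean is at most $c\mathcal D$ because $q\ge p'$. The claim follows for small $r$, after renaming $\eta$.
\end{proof}

\subsection{A criterion for regular points}
This subsection follows the classical blow-up method, cf.\ \cite{Ev,FS}.

\begin{lemma}\label{blow}
For every $\theta\in(0,\frac14)$ there is $\eta_\theta>0$, depending only on $\theta$ and $p_1$, with the following property. Let $v$ be a flat solution on $U_1$, and suppose that
\[
\lambda^2:=\fint_{U_1}|F(Dv)-F(P)|^2\le\eta_\theta(\delta+|P|)^p .
\]
Then $\Phi_v(y,\theta)\lesssim\theta^2\lambda^2$ for all $y\in\overline{U_{1/4}}$.
\end{lemma}
\begin{proof}
Consider sequences $v_n,P_n,\delta_n,p_n,y_n$ with $\delta_n+|P_n|=1$ and $0<\lambda_n\to0$. We may assume that the last four converge. Put
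\[
z_n=\frac{Dv_n-P_n}{\lambda_n},\qquad F_n=\frac{F(Dv_n)-F(P_n)}{\lambda_n},\qquad S_n=\frac{S(Dv_n)-S(P_n)}{\lambda_n}.
\]
By \eqref{equiv}, $z_n$ is bounded in $L^{p_1}$, and $F_n,S_n$ are bounded in $L^2$. The derivatives of $S$ and $F$ are continuous in $(p,\delta,P)$ where $\delta+|P|>0$. Their values at $P_n$ therefore converge to tensors $\mathbb A$ and $\mathbb B$, which are bounded and positive definite with constants depending on $p_1$. The differences $S_n-\mathbb Az_n$ and $F_n-\mathbb Bz_n$ tend to $0$ uniformly on $\{|z_n|\le R\}$ for each $R$, and hence in $L^1$.

Along a subsequence $z_n\rightharpoonup z$, and $\|z\|_2\lesssim\|\mathbb Bz\|_2\lesssim1$. By Lemma~\ref{affine}, $z=Dw+Z$, where $Z$ is constant, $|Z|\lesssim1$, and $w$ is solenoidal and vanishes on $\partial H$. By Korn's inequality $w\in W^{1,2}$. It solves \eqref{linear} weakly with $f=0$. By (L1), $|\nabla z|\lesssim1$ on $U_{1/2}$. By Proposition~\ref{natural}, $F_n\to\mathbb Bz$ strongly in $L^2(U_{1/2})$. Hence $\limsup\lambda_n^{-2}\Phi_{v_n}(y_n,\theta)\lesssim\theta^2$, and the lemma follows by contradiction.
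\end{proof}

\begin{proposition}\label{epsreg}
There are $\eps_0>0$ depending only on $p_1$, numbers $\eps_1,r_0>0$ depending on $p_1,p,q,\Omega$, and an absolute constant $c_*>0$ with the following property. Suppose that $x\in\overline\Omega$, $r\le r_0$, and that with $A=A(x,r)$
\begin{equation}\label{good}
\Phi(x,r)\le\eps_0A,\qquad N(x,r)^{p'}\le\eps_1A .
\end{equation}
Then on $\Omega_{c_*r}(x)$ we have $(\delta+|Du|)^p\sim A$ and
\[
r\Big(\fint|\nabla^2u|^q\Big)^{1/q}\le cA^{1/p},\qquad r\Big(\fint|\nabla\pi|^q\Big)^{1/q}\le cA^{1/p'} .
\]
\end{proposition}
\begin{proof}
Normalize $A=1$, and put $\beta=\min\{\frac14,1-\frac3q\}$. Let $y\in\overline\Omega\cap B_{r/2}(x)$ and $s\le r/2$. Suppose that $\frac12\le A(y,s)\le2$. Then $\mathcal D(y,s)\le\tau(s/r)^{2\beta}$, where $\tau\to0$ as $\eps_1,r_0\to0$.

We apply Lemma~\ref{comp} on $\Omega_s(y)$, and then Lemma~\ref{blow} with the matrix that realizes $\Phi(y,s)$. If $\theta$ is small, and $\Phi(y,s)+\mathcal I$ is below a threshold depending on $\theta$ and $p_1$, this gives
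\[
\Phi(y,\theta s)\lesssim\theta^2\Phi(y,s)+\theta^{-3}\mathcal I .
\]
We fix $\theta=\theta(p_1)$ and then $\eta$ so that
\[
\Phi(y,\theta s)\le\theta\,\Phi(y,s)+c\tau(s/r)^{2\beta}.
\]

Let $s_j=\theta^jr/2$. As long as the above conditions hold, we get $\Phi(y,s_j)\lesssim\theta^j\eps_0+c\tau\theta^{2\beta j}$. Consequently the mean of $F(Du)$ on $\Omega_{s_j}(y)$ differs from its mean on $\Omega_r(x)$ by $\lesssim\sqrt{\eps_0}+c\sqrt\tau$. For small $\eps_0=\eps_0(p_1)$ and small $\tau$, the conditions therefore hold for all $j$ by induction. By Campanato's theorem, $\delta+|Du|\sim1$ and $r^\beta[Du]_{C^{0,\beta}}\le c$ on $\Omega_{r/4}(x)$.

By \eqref{BR}, the pair $(u,\pi)$ is a strong solution of \eqref{linear} with $\mathbb A=\nabla S(Du)$. After rescaling by $r$, the ellipticity bounds and the modulus of continuity of $\mathbb A$ are under control, so (L2) applies. Its lower order terms are bounded by the inequalities of Korn and Ne\v cas on the set $\Theta^{-1}(U_\varrho)$ associated with $\Omega_{r/4}(x)$. Here we subtract a constant from $\pi$ and, in the interior case, a rigid motion from $u$.
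\end{proof}

\subsection{Global estimates}\label{last}
Call $x\in\overline\Omega$ \emph{$r$-bad} if \eqref{good} fails for every radius in $[r,r_0]$. For $k\ge1$ let
\[
Z_k(r)=\sup\sum_iA(x_i,r)^k,
\]
where the supremum is over $r$-separated families of $r$-bad points. We use Proposition~\ref{count} with a constant $K\sim1/\eps_0$ specified in the next proof. Its numbers $k>1$ and $\eps$ then depend only on $p_1$. This $\eps$ is the one in Theorem~\ref{main}.

\begin{lemma}\label{iter}
Let $(k,t_0)$ be either $(1,2-p)$ or the pair $(k,2-p-\eps)$ from Proposition~\ref{count}{\rm(b)}. Let $t>\max\{t_0,3-q\}$. There are $\theta\in(0,1)$ and an admissible $r_0$ such that, with $r_j=\theta^jr_0$,
\[
Z_k(r_j)\le c\,r_j^{-t},\qquad c=c(p,q,t,\delta,\Omega,\|f\|_q).
\]
If $k=1$ and also $t>3-p'$, then $c$, $\theta$ and $r_0$ are independent of $\delta\in(0,1]$.
\end{lemma}
\begin{proof}
Fix $t_0<t_1<t$. Let $\mathcal Y$ be a $\theta r$-separated family of $\theta r$-bad points, where $r\le r_0$. Choose a maximal $c_0r$-separated subfamily $\{x_i\}$. It splits into a bounded number of $r$-separated families of $r$-bad points.

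Fix $x=x_i$. Take $v$ and $\mathcal I$ from Lemma~\ref{comp}, and put $R=\mathcal I+N(x,r)^{p'}$. Let $y\in\mathcal Y\cap B_{c_0r}(x)$ and $s\in[\theta r,\varrho/4]$. Since \eqref{good} fails,
\[
A(y,s)\le\eps_0^{-1}\Phi(y,s)+\eps_1^{-1}N(y,s)^{p'} .
\]
We have $N(y,s)\lesssim N(x,r)$ and $\Theta(\Omega_s(y))\subset U_{2s}(\Theta y)$. So \eqref{mono} gives
\[
A_v(\Theta y,2s)\le\tfrac K2\,\Phi_v(\Theta y,2s)+c_\theta R,\qquad K\sim\eps_0^{-1}.
\]
If $A_v(\Theta y,2s)\le2c_\theta R$ for some such $s$, then $A(y,\theta r)\le c_\theta'R$. Otherwise, after rescaling $U_\varrho$ to $U_1$, the point $\Theta y$ is $K$-degenerate down to $\rho=2\theta r/\varrho$. The rescaled points are $\frac\rho4$-separated. Proposition~\ref{count} therefore yields
\[
\sum_{y\in\mathcal Y\cap B_{c_0r}(x)}A(y,\theta r)^k\le c\,\theta^{-t_1}A(x,r)^k+c_\theta R^k,
\]
with $c$ independent of $\theta$.

By Lemma~\ref{comp} and Young's inequality, $R\le\eta A(x,r)+c_\eta N(x,r)^{p'}$ if $r_0$ is small in terms of $\eta$. We sum over $i$ and choose first $\theta$, then $\eta$, and then $r_0$. This gives
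\begin{equation}\label{rec}
\sum_{y\in\mathcal Y}A(y,\theta r)^k\le\tfrac14\theta^{-t}Z_k(r)+c\sum_iN(x_i,r)^{kp'} .
\end{equation}
Since $q>3$, the function $N$ is bounded. Hence $N^{kp'}\le\eta\delta^{kp}+c_{\eta,\delta}N^q$ for every $\eta>0$. Also $\delta^p\le A$ and $\sum_iN(x_i,r)^q\le cr^{q-3}$. It follows that
\[
Z_k(\theta r)\le\tfrac12\theta^{-t}Z_k(r)+cr^{q-3}.
\]
The energy estimate bounds $Z_k(r_0)$, and iteration proves the first claim. For the second we use in \eqref{rec} the bound $\sum_iN(x_i,r)^{p'}\le cr^{p'-3}\|f\|_q^{p'}$, which follows from H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For each choice of $(k,t)$ in Lemma~\ref{iter}, let $\Sigma_j$ be the set of $r_j$-bad points. These sets decrease, and they contain $\Sigma$ by Proposition~\ref{epsreg}.

(i) Since $A\ge\delta^p$, an $r_j$-separated subset of $\Sigma_j$ has at most $\delta^{-kp}Z_k(r_j)\le cr_j^{-t}$ points. For the second pair in Lemma~\ref{iter} every $t>d$ is allowed. This gives the dimension bound. If $2-p<\eps$, we can take $t<0$, and then $\Sigma_j$ is empty for large $j$.

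(ii) Take $k=1$ and $2-p<t<3-m$. As in (i), $\bigcap_j\Sigma_j$ is a null set. Each $x\in\Sigma_j\setminus\Sigma_{j+1}$ satisfies \eqref{good} for some radius in $[r_{j+1},r_j)$. Cover $\Sigma_j\setminus\Sigma_{j+1}$ by balls of radius $c_*r_{j+1}$, centred at a maximal $c_*r_{j+1}$-separated subset $\{x_{ij}\}_i$. This subset splits into a bounded number of $r_j$-separated families. The set $\overline\Omega\setminus\Sigma_0$ is covered in the same way by finitely many balls of radius $c_*r_0$. Proposition~\ref{epsreg} gives
\[
\int_\Omega(\delta+|Du|)^{p-m}|\nabla^2u|^m\le c+c\sum_jr_j^{3-m}\sum_iA(x_{ij},r_j)\le c+c\sum_jr_j^{3-m-t}<\infty .
\]
If $m<p'$, we can also require $t>3-p'$. The bound is then independent of $\delta\in(0,1]$.

(iii) Take the second pair in Lemma~\ref{iter} and $d<t<1$. For $1\le r<3$ the same covering gives
\begin{align*}
\int_\Omega|\nabla^2u|^r&\le c+c\sum_jr_j^{3-r}\sum_iA(x_{ij},r_j)^{r/p},\\
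\int_\Omega|\nabla\pi|^r&\le c+c\sum_jr_j^{3-r}\sum_iA(x_{ij},r_j)^{r/p'} .
\end{align*}
For every $\lambda>0$ we have $\sum_iA(x_{ij},r_j)^\lambda\le c\,r_j^{-t\max\{1,\lambda\}}$. For $\lambda\le k$ this follows from $A\ge\delta^p$, and for $\lambda>k$ from $\ell^k\subset\ell^\lambda$. Now take $t$ close to $d$. The first series converges if $r<\min\{3-d,\frac{3p}{p+d}\}$, and this minimum equals $\frac{3p}{p+d}$ because $p+d\le3$. The second converges if $r<\min\{3-d,\frac{3p'}{p'+d}\}$. The weak derivatives exist by \eqref{BR}, so (iii) follows.

The last assertions of the theorem follow from (ii) with $m=2$, from $d<2-p$, and from Sobolev's embedding.
\end{proof}

\end{document}
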